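\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assu}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\one{{\mathbf 1}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cF{{\mathcal F}}
\def\cK{{\mathcal K}}
\newcommand{\dc}{\mathrm{dC}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Values at non-positive integers of partially twisted multiple zeta-functions with any number of untwisted variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider multiple zeta-functions with polynomial denominators in which $k$ of the $n$ summation variables are twisted. Essouabri, Matsumoto and Rutard evaluated them at non-positive integer points when $k=n-1$, a single factor contains the untwisted variable, and the coefficients of that factor satisfy de Crisenoy's condition HDF. We remove these three restrictions. For every $k$ and arbitrary HDF factors we give a formula for the polar part and the constant term at those points. For $k=n-1$ it is a finite sum of values of fully twisted zeta-functions. For $k\le n-2$ poles can occur, and in the non-degenerate case we determine their largest order from the Newton polyhedra. In particular, limit values exist for all polynomials with given polyhedra if and only if each factor is comparable to a power sum in the untwisted variables.
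\end{abstract}

\tableofcontents

\section{Introduction}

We write $\N$ for the set of positive integers, $\N_0=\N\cup\{0\}$, and $\mathbb T$ for the unit circle. Empty sums are $0$ and empty products are $1$. Fix $0\le k\le n$, numbers $\mu_1,\ldots,\mu_k\in\mathbb T\setminus\{1\}$, and polynomials $P_1,\ldots,P_T\in\R[X_1,\ldots,X_n]$ which are positive on $[1,\infty)^n$. For a polynomial $f\neq0$ we consider the series
\begin{equation}\label{eq:Z}
Z(s;f)=\sum_{m\in\N^n}\frac{\mu_1^{m_1}\cdots\mu_k^{m_k}\,f(m)}{P_1(m)^{s_1}\cdots P_T(m)^{s_T}},\qquad Z(s)=Z(s;1).
\end{equation}
We put $r=n-k$, $U=\{k+1,\ldots,n\}$, $\mu_j=1$ for $j\in U$, and $P^{-s}=\prod_tP_t^{-s_t}$.

Our subject is the behaviour of $Z(s)$ at the points $s=-N$, $N\in\N_0^T$. These points often lie on singular hyperplanes. One therefore studies $Z(-N+\tau\theta)$ as $\tau\to0$, and calls its limit, when finite, the limit value in the direction $\theta$. Since
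\begin{equation}\label{eq:shift}
Z(-N+z)=Z(z;P^N),
\end{equation}
it is enough to treat $Z(s;f)$ at the origin.

When $k=0$, the continuation was studied for increasingly general polynomials by Mahler \cite{Mah}, Sargos \cite{Sar}, Lichtin \cite{Lic} and Essouabri \cite{Ess}. Limit values were first computed for the Euler--Zagier function by Akiyama, Egami and Tanigawa \cite{AET}. Friedman and Pereira \cite{FP} evaluated Mahler's series. Essouabri and Matsumoto \cite{EM21} treated nested power sums under arithmetic conditions on the exponents, and also the direction $(0,\ldots,0,1)$ when the last factor is elliptic and homogeneous.

When $k=n$, de Crisenoy \cite{dC} proved under his condition HDF (Definition \ref{def:HDF}) that $Z(s;f)$ is entire and that $Z(0;f)=\cB(f)$. Here, for any $k$, we use the notation
\begin{equation}\label{eq:B}
\cB\Big(\sum_af_aX^a\Big)=\sum_af_a\prod_{j=1}^n\zeta_{\mu_j}(-a_j),\qquad \zeta_\mu(s)=\sum_{m\ge1}\frac{\mu^m}{m^s}.
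\end{equation}

In the partially twisted case, Komori \cite{Kom} treated linear forms, and Essouabri and Matsumoto \cite{EM19} treated linear forms and power sums. See \cite{MS} for recent work on multiple polylogarithms at integer points. The closest work to ours is that of Essouabri, Matsumoto and Rutard \cite{EMR}. They assume that $k=n-1$, that $P_1,\ldots,P_{T-1}$ do not contain $X_n$, and that
\begin{equation}\label{eq:EMR}
P_T=Q_0X_n^{a_0}+\cdots+Q_dX_n^{a_d}\qquad(a_0<\cdots<a_d),
\end{equation}
where $P_1,\ldots,P_{T-1}$ and all the $Q_j(X_1,\ldots,X_{n-1})$ satisfy HDF. By Mellin--Barnes integrals they obtain three families of possible singular hyperplanes, and a formula for $Z(-N)$ in terms of de Crisenoy's functions. They leave the case $k\le n-2$ open.

Our aim is to treat every $k$ under de Crisenoy's hypotheses alone, allowing every factor to contain every variable. Let $p_t=P_t(1,\ldots,1,X_{k+1},\ldots,X_n)$. We prove the following.
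\begin{enumerate}[label=(\alph*)]
\item For $k=n-1$ we find all the residues and a closed formula for the limit values (Theorem \ref{th:one}). Two of the three families of hyperplanes in \cite{EMR} turn out not to be singular.
\item For any $k$, the singularities lie on hyperplanes determined by $p_1,\ldots,p_T$ and $\deg f$ only (Theorem \ref{th:cont}).
\item For any $k<n$, we give a formula for the polar part and the constant term of $Z(-N+\tau\theta)$. The pole has order at most $n-k-1$, and this is best possible (Theorem \ref{th:values}).
\item For non-degenerate $p_t$, we determine the largest order of this pole for each tuple of Newton polyhedra (Theorem \ref{th:order}). It is zero exactly when each $p_t$ is comparable to a power sum. The limit values are then explicit sums of integrals of values of de Crisenoy's functions at integer points (Theorem \ref{th:power}).
\end{enumerate}
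When $r\ge2$ and the $p_t$ are degenerate, the formula in (c) depends on a resolution of singularities, and we have no combinatorial description of the order.

We do not claim the mere existence of a continuation as new: de Crisenoy \cite{dC0} states it for arbitrary twists, as a consequence of the method of \cite{Ess}. For $k=0$ and $T=1$, general bounds for the order of poles go back to \cite{Sar,Ess}. Several of our tools are classical, namely Euler--Maclaurin summation as in \cite{Mah}, repeated integration by parts as in \cite{dC}, resolution of singularities as in \cite{Ati,Ess}, and monomial substitutions as in \cite{Sar}. What replaces the Mellin--Barnes formula is the observation that de Crisenoy's function is a $C^\infty$ function of the coefficients in a uniformly HDF family, even where the degree drops.

Section \ref{sec:tools} collects the tools, and Section \ref{sec:compl} proves this smoothness. Section \ref{sec:one} treats $k=n-1$, which shows the method in its simplest form. The general theorems are stated in Section \ref{sec:general} and proved in Section \ref{sec:proofs}. Section \ref{sec:ex} contains examples.

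\section{Necessary tools}\label{sec:tools}

Put $J=[1,\infty)$ and $\one=(1,\ldots,1)$. For a vector $v$ with non-negative entries, $|v|$ is the sum of the entries.

\begin{definition}\label{def:HDF}
A real polynomial $P$ satisfies HDF if $P>0$ on $J^n$ and there is $\eps_0>0$ such that $\partial^\alpha P/P\ll x_j^{-\eps_0}$ on $J^n$ whenever $\alpha_j\ge1$.
\end{definition}

Polynomials with positive coefficients satisfy HDF, and so do sums and products of HDF polynomials. The following is in force throughout.

\begin{assu}\label{assu}
The polynomials $P_1,\ldots,P_T$ satisfy HDF, and $P_1(x)\cdots P_T(x)\to\infty$ as $|x|\to\infty$ in $J^n$.
\end{assu}

The hypotheses of \cite{EMR} imply this assumption. Some derivative of $P_t$ is a non-zero constant, so $P_t\gg1$. By \cite[Lemma 1]{Ess}, a consequence of the Tarski--Seidenberg principle, we have $P_1\cdots P_T\gg(x_1\cdots x_n)^b$ on $J^n$ for some $b>0$. Hence \eqref{eq:Z} converges absolutely when all $\Re s_t$ are large. Also, a minimum is at most a weighted geometric mean, and only finitely many $\partial^\alpha P_t$ are non-zero. So there are $\eps\in(0,1]$ and $C>0$ with
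\begin{equation}\label{eq:HDF}
|\partial^\alpha P_t(x)|\le C\,P_t(x)\prod_jx_j^{-\eps\alpha_j}\qquad(x\in J^n,\ \alpha\in\N_0^n).
\end{equation}

\begin{prop}[{de Crisenoy \cite[Theorem A]{dC}}]
If $R_1,\ldots,R_h\in\R[X_1,\ldots,X_k]$ satisfy HDF and their product tends to infinity in $J^k$, then
$\zeta_k^{\dc}(s;R_1,\ldots,R_h)=\sum_{m\in\N^k}\mu_1^{m_1}\cdots\mu_k^{m_k}R(m)^{-s}$
extends to an entire function on $\C^h$.
\end{prop}

\begin{prop}[Hironaka \cite{Hir}; see also \cite{Ati}]\label{prop:Hir}
Let $H\ne0$ be a real polynomial in $q$ variables. There are a real-analytic manifold $Y$ and a proper analytic map $\pi:Y\to\R^q$, which is an isomorphism above $\{H\neq0\}$, with the following property. Each point of $Y$ is the centre of local coordinates in which $H\circ\pi$ is a monomial times a non-vanishing analytic function.
\end{prop}

Finally we recall the continuation of a Mellin transform. Let $a\in C^\infty[0,1]$, write $a_j=[u^j]a=a^{(j)}(0)/j!$, and let $\nu,M\in\N_0$. For $\Re\lambda>\nu$,
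\begin{equation}\label{eq:Mellin}
\int_0^1u^{\lambda-\nu}a(u)\frac{du}u=\sum_{j\le M}\frac{a_j}{\lambda+j-\nu}+\int_0^1u^{\lambda-\nu}\Big(a(u)-\sum_{j\le M}a_ju^j\Big)\frac{du}u,
\end{equation}
and the last integral is holomorphic for $\Re\lambda>\nu-M-1$. For $|\lambda|<1$ the continuation is thus $\lambda^{-1}[u^\nu]a+\Pf_\nu^\lambda a$, where the \emph{finite part}
\[
\Pf_\nu^\lambda a=\sum_{j<\nu}\frac{a_j}{\lambda+j-\nu}+\int_0^1u^{\lambda-\nu}\Big(a(u)-\sum_{j\le\nu}a_ju^j\Big)\frac{du}u
\]
is holomorphic in $\lambda$. Neither term changes when $(\nu,a)$ is replaced by $(\nu+1,ua)$. We note that
\begin{equation}\label{eq:Pfmon}
\Pf^0_\nu(u^{\nu-m})=-1/m\qquad(1\le m\le\nu).
\end{equation}
By Taylor's formula with integral remainder, all these operations are bounded in terms of finitely many derivatives of $a$, and they preserve smooth or holomorphic dependence on parameters. They may therefore be applied successively in several variables.

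\section{A complement to de Crisenoy's theorem}\label{sec:compl}

\subsection{A summation functional}

Let $V\subset\{1,\ldots,n\}$. We call $F\in C^\infty(J^V)$ a \emph{symbol of order} $\varrho$ if
\[
|\partial^\alpha F(x)|\le C_\alpha\prod_{j\in V}x_j^{\varrho-\eps\alpha_j}\qquad\text{for all }\alpha.
\]
A family of symbols is \emph{bounded} if $\varrho$ and the $C_\alpha$ are common to its members. Polynomials are symbols, and so are products of symbols.

Let $\mu\in\mathbb T$. If $\mu\ne1$, put $c_0=\mu/(1-\mu)$ and $b_1(x)=\mu^{\lfloor x\rfloor+1}/(1-\mu)$. If $\mu=1$, put $c_0=1/2$ and $b_1(x)=x-\lfloor x\rfloor-1/2$. Let $b_{M+1}$ be the primitive of $-b_M$ which satisfies $b_{M+1}(x+1)=\mu b_{M+1}(x)$, and which has mean zero if $\mu=1$. Put $c_M=b_{M+1}(1)$ for $M\geq1$. Each $b_M$ is bounded. For a symbol $F$ of order $\varrho$ in one variable, define
\begin{equation}\label{eq:E}
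E_\mu F=\sum_{j<M}c_jF^{(j)}(1)+\int_1^\infty b_M(x)F^{(M)}(x)\,dx\qquad(M\ge1,\ \eps M>\varrho+1).
\end{equation}
Integration by parts shows that this is independent of $M$. Taking $M=1$ we find
\begin{equation}\label{eq:Esum}
E_\mu F=\sum_{m\ge1}\mu^mF(m)-\delta_{\mu,1}\int_1^\infty F(x)\,dx\qquad(\varrho<-1).
\end{equation}
Thus \eqref{eq:E} is the Euler--Maclaurin--Boole formula, and $E_1$ is Ramanujan's summation (see \cite{Can}).

For a symbol on $J^V$ we define $E_V$ by applying \eqref{eq:E} with $\mu=\mu_j$ in each variable $x_j$, $j\in V$. All the integrals converge absolutely, so the order of the variables is immaterial.

For $I\subset U$ we write a point of $J^n$ as $(x,y)$, with $x\in J^{I^c}$, $y\in J^I$ and $I^c=\{1,\ldots,n\}\setminus I$. By \eqref{eq:HDF}, $fP^{-s}$ is a symbol, of order less than $-1$ if all $\Re s_t$ are large. For such $s$, \eqref{eq:Esum} gives
\begin{equation}\label{eq:split}
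Z(s;f)=\sum_{I\subset U}\int_{J^I}\Phi_I(s;y)\,dy,\qquad\Phi_I=E_{I^c}(fP^{-s}).
\end{equation}

\subsection{Smooth dependence on the coefficients}

\begin{prop}\label{prop:smooth}
Let $\Lambda\subset\R^q$ be a compact box. Let $g(x;u)$ and $R_1(x;u),\ldots,R_T(x;u)$ be polynomials in $x=(x_j)_{j\in V}$ with coefficients in $C^\infty(\Lambda)$, the $R_t$ being real. Suppose that on $J^V\times\Lambda$
\begin{equation}\label{eq:unif}
R_t(\one;u)>0,\qquad|\partial_x^\alpha R_t|\le C\,R_t\prod_jx_j^{-\eps\alpha_j}\quad(\alpha\in\N_0^V).
\end{equation}
Then $R_t>0$, and each derivative of $gR^{-s}$ with respect to $(s,u)$ is a bounded family of symbols for $u\in\Lambda$ and $s$ in a compact set. The function $E_V(gR^{-s})$ is $C^\infty$ on $\C^T\times\Lambda$ and entire in $s$, and these derivatives commute with $E_V$.
\end{prop}

\begin{proof}
Put $\Pi=\prod_{j\in V}x_j$, and let $D$ bound the degrees of the $R_t$. Taylor's formula at $x$ and \eqref{eq:unif} give $R_t(\one;u)\ll\Pi^DR_t(x;u)$. Hence $\Pi^{-D}\ll R_t\ll\Pi^D$ uniformly in $u$.

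Let $\alpha\ne0$. Then $\partial_x^\alpha\log R_t$ and $R_t^{\lambda}\,\partial_x^\alpha R_t^{-\lambda}$ are linear combinations of products $\prod_i(\partial_x^{\alpha^{(i)}}R_t/R_t)$ with $\sum_i\alpha^{(i)}=\alpha$, whose coefficients are polynomials in $\lambda$. So $\log R_t$ and $R_t^{-\lambda}$, for bounded $\lambda$, are bounded families of symbols. Any derivative of $gR^{-s}$ in $(s,u)$ is a finite sum of products of such functions and of polynomials in $x$ with bounded coefficients. This proves the first assertion.

Given a compact set of $s$ and a number of derivatives, we can therefore use a single $M$ in \eqref{eq:E} and differentiate under the integral sign.
\end{proof}

By \eqref{eq:Esum} and analytic continuation, $E_\mu(x^{-s})=\zeta_\mu(s)-\delta_{\mu,1}/(s-1)$. In particular,
\begin{equation}\label{eq:Emon}
E_\mu(x^a)=\zeta_\mu(-a)+\frac{\delta_{\mu,1}}{a+1}\qquad(a\in\N_0).
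\end{equation}
In the same way, for a tuple $R$ of HDF polynomials in $X_1,\ldots,X_k$,
\begin{equation}\label{eq:EdC}
E_{\{1,\ldots,k\}}(x^aR^{-s})=\zeta_k^{\dc}(s,-a;R,X_1,\ldots,X_k).
\end{equation}
Proposition \ref{prop:smooth} also shows that the term $\Phi_\emptyset(s)$ of \eqref{eq:split} is entire.

\section{The case \texorpdfstring{$k=n-1$}{k=n-1}}\label{sec:one}

In this section $x=(x_1,\ldots,x_{n-1})$, $y=x_n$ and $E=E_{\{1,\ldots,n-1\}}$. Let $d_t$ and $L_t(x)$ be the degree and the leading coefficient of $P_t$ as a polynomial in $y$. Let $D=\deg_yf$ and $\ell(s)=\sum_td_ts_t$. The form $\ell$ is non-zero by Assumption \ref{assu}. For fixed $x$ and large $y$ we expand
\[
fP^{-s}=\sum_{j\ge-D}\gamma_j(s;x)\,y^{-\ell(s)-j}.
\]
Each $\gamma_j$ is $L^{-s}$ times a polynomial in $s$, $x$ and the $1/L_t$.

\begin{thm}\label{th:one}
Let $k=n-1$. The polynomials $L_t$ satisfy HDF, the functions $E\gamma_j(s)$ are entire, and the following hold.
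\begin{enumerate}[label=(\roman*)]
\item For every $M\in\N_0$, the function
\[
Z(s;f)-\sum_{j=-D}^M\frac{E\gamma_j(s)}{\ell(s)+j-1}
\]
is holomorphic for $\Re\ell(s)>-M$. Thus the singularities are exactly the hyperplanes $\ell(s)=1-j$ on which $E\gamma_j$ does not vanish identically.
\item Let $b_{t,h,a}$ be the coefficient of $x^ay^{hd_t-1}$ in $f\cdot(P_t-L_ty^{d_t})^h$. If $\ell(\theta)\ne0$, then
\begin{multline*}
\lim_{\tau\to0}Z(\tau\theta;f)=\cB(f)\\
+\sum_{t=1}^T\frac{\theta_t}{\ell(\theta)}\sum_{h=1}^{D+1}\frac{(-1)^h}h\sum_ab_{t,h,a}\,\zeta^{\dc}_{n-1}(h,-a;L_t,X_1,\ldots,X_{n-1}).
\end{multline*}
If only one $P_t$ contains $X_n$, then $Z(s;f)$ is holomorphic at $s=0$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $R_t=u^{d_t}P_t(x,1/u)$ and $g=u^Df(x,1/u)$. The second condition in \eqref{eq:unif} holds for $0<u\le1$ by \eqref{eq:HDF}, hence for $u=0$ by continuity. If $L_t(\one)=R_t(\one;0)$ were zero, all derivatives of $L_t$ would vanish at $\one$, which is impossible. So Proposition \ref{prop:smooth} applies on $\Lambda=[0,1]$, and $L_t$ satisfies HDF. With $A(s;u)=E(gR^{-s})$, formula \eqref{eq:split} reads
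\[
Z(s;f)=\Phi_\emptyset(s)+\int_0^1u^{\ell(s)-D-1}A(s;u)\frac{du}u .
\]
Since $[u^{j+D}]A=E\gamma_j$, (i) follows from \eqref{eq:Mellin}. Near $s=0$ we obtain
\[
Z(s;f)=\Phi_\emptyset(s)+\Pf_{D+1}^{\ell(s)}A(s;\cdot)+\frac{E\gamma_1(s)}{\ell(s)}.
\]
By \eqref{eq:Pfmon} and \eqref{eq:Emon}, the first two terms add up to $\cB(f)$ at $s=0$. As $f$ has no term in $y^{-1}$, we have $\gamma_1(0;x)=0$ and
\[
\frac{\partial\gamma_1}{\partial s_t}(0;x)=-[y^{-1}]\Big(f\log\frac{P_t}{L_ty^{d_t}}\Big)=\sum_{h=1}^{D+1}\frac{(-1)^h}{h}\sum_ab_{t,h,a}\frac{x^a}{L_t^h}.
\]
The formula in (ii) follows from \eqref{eq:EdC}. If only $P_t$ contains $X_n$, then $\ell(s)=d_ts_t$ and $\gamma_1$ vanishes for $s_t=0$, so $E\gamma_1/\ell$ is holomorphic.
\end{proof}

\begin{rem}
In the situation \eqref{eq:EMR} with $d\geq1$, all singularities of $Z(s)$ satisfy $a_ds_T\in1-\N_0$. On the families $\mathcal S^{(1)}$ and $\mathcal S^{(3)}$ of \cite[Section 6]{EMR} one has $a_0s_T\ge1$, so these hyperplanes are not singular.
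\end{rem}

\section{General case}\label{sec:general}

From now on $r=n-k\ge1$ is arbitrary.

\subsection{Notations}

For $I\subset U$ and $y\in J^I$ put $p_{t,I}(y)=P_t(\one,y)$ and $p_I^{-s}=\prod_tp_{t,I}^{-s_t}$. Thus $p_t=p_{t,U}$.

\begin{definition}
Let $\emptyset\neq I\subset U$, $q=|I|$ and $0\le\kappa\le q$. A \emph{chart} of $J^I$ consists of a map $\phi$ with values in $J^I$ and a function $w\ge0$, both defined on $(0,1]^\kappa\times[0,1]^{q-\kappa}$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item After multiplication by a power of $u_1\cdots u_\kappa$, the map $\phi$ is real-analytic near $[0,1]^q$ and $w$ is $C^\infty$ on $[0,1]^q$.
\item For suitable $a_{ti}\in\N_0$, each $p_{t,I}(\phi(u))\prod_{i\le\kappa}u_i^{a_{ti}}$ is real-analytic and positive on $[0,1]^q$, and none of the forms $\ell_i(s)=\sum_ta_{ti}s_t$ $(i\le\kappa)$ is zero.
\end{enumerate}
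An \emph{atlas} is a finite set of charts $c$ such that, for every $I\ne\emptyset$ and every continuous integrable $F$,
\begin{equation}\label{eq:atlas}
\int_{J^I}F(y)\,dy=\sum_{c\text{ chart of }J^I}\int_{[0,1]^q}F(\phi(u))\,w(u)\frac{du}{u_1\cdots u_\kappa}.
\end{equation}
A direction $\theta\in\C^T$ is \emph{admissible} if no form $\ell_i$ of the atlas vanishes at $\theta$.
\end{definition}

We suppress the dependence of $I,q,\kappa,\phi,w,\ell_i$ on $c$. The notion of atlas involves only $p_1,\ldots,p_T$. Every $\theta$ with all $\Re\theta_t>0$ is admissible.

We call a function $\Psi(s;y)$ on $\C^T\times J^I$ \emph{adapted} if, in every chart of $J^I$ in the atlas,
\[
\Psi(s;\phi(u))\,w(u)=A(s;u)\prod_{i\le\kappa}u_i^{\ell_i(s)-\nu_i},
\]
where $\nu_i\in\N_0$ and the \emph{amplitude} $A$ is $C^\infty$ on $\C^T\times[0,1]^q$ and entire in $s$. For $S\subset\{1,\ldots,\kappa\}$ we then put
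\[
G_{c,S}[\Psi](s)=\prod_{i\in S}[u_i^{\nu_i}]\prod_{i\le\kappa,\ i\notin S}\Pf_{\nu_i}^{\ell_i(s)}\int_{[0,1]^{q-\kappa}}A(s;u)\,du_{\kappa+1}\cdots du_q,
\]
where the operator with index $i$ acts on $u_i$. This function is holomorphic near $s=0$.

In a chart we put, with the $\nu_i$ large enough,
\begin{equation}\label{eq:Rg}
R_t(x;u)=P_t(x,\phi(u))\prod_{i\le\kappa}u_i^{a_{ti}},\qquad g(x;u)=f(x,\phi(u))\,w(u)\prod_{i\le\kappa}u_i^{\nu_i}.
\end{equation}
For $f=\sum f_aX^a$ and $\partial_I=\prod_{j\in I}\partial/\partial y_j$ we also put
\begin{align*}
f_I(y)&=\sum_af_a\prod_{j\notin I}\zeta_{\mu_j}(-a_j)\prod_{j\in I}\frac{y_j^{a_j+1}}{a_j+1},\\
\Theta_I(s;y)&=E_{I^c}\big(f\cdot(P^{-s}-p_I^{-s})\big)+(-1)^{|I|}f_I\,\partial_I(p_I^{-s}).
\end{align*}

\begin{prop}\label{prop:atlas}
An atlas exists. For any atlas, $\Phi_I$ and $\Theta_I$ are adapted. The amplitude of $\Phi_I$ is $E_{I^c}(gR^{-s})$, and its exponents $\nu_i$ can be chosen in terms of the chart and $\deg f$ only.
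\end{prop}

\subsection{Newton polyhedra}

Following Sargos \cite{Sar}, we call $p_t$ \emph{non-degenerate} if $p_t(y)\asymp\sum_{a\in\cA_t}y^a$ on $J^U$ for a finite set $\cA_t\subset\N_0^U$. This holds when $p_t$ has positive coefficients. In particular it holds when $P_t=\sum_aQ_{t,a}(x)y^a$ with all $Q_{t,a}$ satisfying HDF, which is the analogue of \eqref{eq:EMR}. We say that $p_t$ is \emph{of power-sum type} if $p_t(y)\asymp\sum_{j\in U}y_j^{d_{tj}}$ with $d_{tj}\in\N_0$.

Suppose that all $p_t$ are non-degenerate, and put
\[
\Gamma_t=\operatorname{conv}(\cA_t)-\R_{\ge0}^U,\qquad h_t(v)=\max_{a\in\cA_t}\langle a,v\rangle\quad(v\in\R^U_{\ge0}).
\]
We have $p_t((e^{v_j})_j)\asymp e^{h_t(v)}$, so $h_t$ and the Newton polyhedron $\Gamma_t$ depend only on $p_t$. Assumption \ref{assu} gives $\sum_th_t(v)\gg|v|$.

Let $\cK\subset\R^U\times\R^T$ be the Cayley cone of the $\Gamma_t$, that is, the cone with the \emph{generators}
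\[
(a,e_t)\quad(1\le t\le T,\ a\in\cA_t),\qquad(-e_j,0)\quad(j\in U),
\]
where $e_t$ and $e_j$ are unit vectors. It is pointed and has dimension $r+T$. We call a face of $\cK$ \emph{positive} if it contains a point $(\beta,K)$ with all $\beta_j>0$. The cone $\cK$ itself is positive. Define
\begin{equation}\label{eq:omega}
\omega=r-\min\{\dim\cF\mid\cF\text{ is a positive face of }\cK\}.
\end{equation}
For $T=1$, $\omega+1$ is the largest codimension of a face of $\Gamma_1$ which meets $(0,\infty)^U$.

Let $\Sigma$ be the normal fan of $\Gamma_1+\cdots+\Gamma_T$. Its cones are the sets
\begin{equation}\label{eq:cones}
\{v\in\R^U_{\ge0}\mid v_j=0\ (j\in V),\ \ h_t(v)=\langle a,v\rangle\ (1\le t\le T,\ a\in\cA'_t)\},
\end{equation}
where $V\subset U$ and $\emptyset\ne\cA'_t\subset\cA_t$. In the relative interior of each non-zero $\sigma\in\Sigma$ we choose an integral vector $v_\sigma$ such that, for $b\in\Z^U$,
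\begin{equation}\label{eq:generic}
\langle b,v\rangle\le(1+\deg f)|v|\text{ on }\sigma\ \text{ and }\ \langle b,v_\sigma\rangle=0\quad\Longrightarrow\quad b\perp\sigma .
\end{equation}
To see that this is possible, let $\rho_i$ be integral generators of $\sigma$, and try $v_\sigma=\sum\lambda_i\rho_i$ with rational $\lambda_i\in[1,2]$. The hypotheses in \eqref{eq:generic} bound the integers $\langle b,\rho_i\rangle$ from above, and then from below, independently of $\lambda$. So it suffices to choose $\lambda$ outside finitely many hyperplanes and to clear denominators.

Let $\emptyset\ne I\subset U$ and $q=|I|$. A \emph{flag} for $I$ is a chain $\sigma_1\subset\cdots\subset\sigma_q\subset\R_{\ge0}^I$ of cones of $\Sigma$ with $\dim\sigma_i=i$. Writing $v_i=v_{\sigma_i}$, we attach to it the data
\begin{equation}\label{eq:flag}
\begin{gathered}
\kappa=q,\qquad y_j=\phi_j(u)=\prod_{i=1}^qu_i^{-\langle e_j,v_i\rangle}\quad(j\in I),\\
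w=|\det(v_1,\ldots,v_q)|\prod_{j\in I}y_j,\qquad\ell_i(s)=\sum_th_t(v_i)s_t .
\end{gathered}
\end{equation}
Lemma \ref{lem:flag} shows that these form an atlas, which we call the \emph{flag atlas}.

\subsection{Statement of theorems}

The first two theorems require only Assumption \ref{assu}, and hold for any atlas.

\begin{thm}\label{th:cont}
There are entire functions $H_c$ such that
\[
Z(s;f)=\Phi_\emptyset(s)+\sum_cH_c(s)\prod_{i\le\kappa}\Gamma(\ell_i(s)-\nu_i).
\]
Hence the singularities lie on the hyperplanes $\ell_i(s)\in\nu_i-\N_0$, which depend only on the atlas and $\deg f$. Outside these hyperplanes we have, locally uniformly,
\[
Z(s;f)=\lim_{\eta\to0^+}\sum_{m\in\N^k}\mu_1^{m_1}\cdots\mu_k^{m_k}e^{-\eta|m|}Z_m(s),
\]
where $Z_m(s)$ is the continuation of the untwisted series $\sum_{y\in\N^U}f(m,y)P(m,y)^{-s}$.
\end{thm}

\begin{thm}\label{th:values}
Let $\theta$ be admissible and $\partial_\theta=\sum_t\theta_t\,\partial/\partial s_t$. Then
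\[
Z(\tau\theta;f)=\cB(f)+\sum_c\sum_{S\ne\emptyset}\sum_{h=1}^{|S|}\frac{\partial_\theta^hG_{c,S}[\Theta_I](0)}{h!\prod_{i\in S}\ell_i(\theta)}\,\tau^{h-|S|}+O(\tau).
\]
In particular, for $N\in\N_0^T$, the pole of $Z(-N+\tau\theta)$ at $\tau=0$ has order at most $n-k-1$.
\end{thm}

The bound $n-k-1$ is attained for all $k<n$ and all twists (Section \ref{ex:pole}). For non-degenerate polynomials we can give the optimal bound for each tuple of polyhedra.

\begin{thm}\label{th:order}
Suppose that $p_1,\ldots,p_T$ are non-degenerate. Then $\omega\ge0$, and the following hold.
\begin{enumerate}[label=(\roman*)]
\item For every $f$ and every $\theta$ admissible for the flag atlas, the pole of $Z(\tau\theta;f)$ at $\tau=0$ has order at most $\omega$.
\item Let $\omega\geq1$, $N\in\N_0^T$ and $\theta\in(0,\infty)^T$. There are polynomials with positive coefficients, satisfying Assumption \ref{assu} and having the same $\Gamma_1,\ldots,\Gamma_T$, for which $Z(-N+\tau\theta)$ has a pole of order exactly $\omega$ at $\tau=0$.
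\item We have $\omega=0$ if and only if every $p_t$ is of power-sum type.
\end{enumerate}
\end{thm}

In the last case the formula of Theorem \ref{th:values} can be made more explicit. Let $c$ be a flag and let $B\subset\{1,\ldots,T\}$ with $1\le i=|B|\le q$. With the notation \eqref{eq:Rg}, put
\[
R_t^0=R_t|_{u_1=\cdots=u_i=0},\qquad W_{c,B}=[u_1^{\nu_1}\cdots u_i^{\nu_i}]\Big(g\prod_{t\in B}\log\frac{R_t}{R_t^0}\Big).
\]
This is a polynomial in $x,u_{i+1},\ldots,u_q$ divided by a power of $\prod_{t\in B}R_t^0$.

\begin{thm}\label{th:power}
Suppose that every $p_t$ is of power-sum type, and let $\theta$ be admissible for the flag atlas. Then
\[
\lim_{\tau\to0}Z(\tau\theta;f)=\cB(f)+\sum_c\sum_{1\le|B|\le q}\frac{\prod_{t\in B}(-\theta_t)}{\ell_1(\theta)\cdots\ell_{|B|}(\theta)}\Big(\prod_{|B|<i\le q}\Pf^0_{\nu_i}\Big)E_{I^c}W_{c,B}.
\]
Each $E_{I^c}W_{c,B}$ is a finite linear combination, with coefficients polynomial in $u$, of values at integer points of $\zeta_k^{\dc}(\,\cdot\,;(R_t^0)_{t\in B},X_1,\ldots,X_k)$.
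\end{thm}

By \eqref{eq:shift}, the choice $f=P^N$ gives the limit value at $-N$. For $k=0$ and algebraic data, it is a sum of integrals of rational functions over cubes, hence a period. This was shown in \cite{EM21} for the direction $(0,\ldots,0,1)$ and an elliptic homogeneous last factor.

\section{Proofs of the theorems for the general case}\label{sec:proofs}

We first prove the statements which hold for any atlas. Then we study the flag atlas and the faces of $\cK$, and deduce Theorems \ref{th:order} and \ref{th:power}.

\subsection{Integral expression formula}

\begin{proof}[Proof of Proposition \ref{prop:atlas}]
Fix $I\neq\emptyset$ and put $\xi_j=1/y_j$. Apply Proposition \ref{prop:Hir} to the product of the $\xi_j(1-\xi_j)$ and of the numerators of the $p_{t,I}(1/\xi)$. By unique factorization, each factor is locally a monomial times a unit. Cover the compact set $\pi^{-1}([0,1]^q)$ by finitely many coordinate boxes $(-1,1)^q$, near whose closures this holds, and take a subordinate smooth partition of unity $\chi$.

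On each open orthant of a box, the functions $\xi_j$ and $1-\xi_j$ have constant signs. Keep the orthants where all of them are positive, and identify each with $(0,1)^q$. Let $u_1,\ldots,u_\kappa$ be the coordinates which divide some $\xi_j\circ\pi$, and put
\[
\phi=(1/\xi_j\circ\pi)_{j\in I},\qquad w=u_1\cdots u_\kappa\,\chi\,|\det\phi'|.
\]
The Jacobian has constant sign on $(0,1)^q$, so (i) and \eqref{eq:atlas} hold. Each $p_{t,I}\circ\phi$ is $\prod_{i\le q}u_i^{-a_{ti}}$ times a positive unit, and $a_{ti}\ge0$ because $p_{t,I}\gg1$. If $i>\kappa$, then $\phi$ stays bounded as $u_i\to0$, so $a_{ti}=0$. If $i\le\kappa$, then $|\phi|\to\infty$ as $u_i\to0$, so $\ell_i\ne0$ by Assumption \ref{assu}. We have constructed an atlas.

Now take any chart. The coefficient of $(x-\one)^\alpha$ in $R_t$ is
\[
\frac1{\alpha!}(\partial_x^\alpha P_t)(\one,\phi(u))\prod_{i\le\kappa}u_i^{a_{ti}}.
\]
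It is an analytic function divided by a monomial, and it is bounded by \eqref{eq:HDF} and (ii). If $u_i$ occurs in the denominator, the numerator must therefore vanish on $u_i=0$, and we may cancel $u_i$. So the coefficient is analytic on $[0,1]^q$. Condition \eqref{eq:unif} follows from (ii), \eqref{eq:HDF} and continuity. By (i), the coefficients of $g$ are smooth when the $\nu_i$ are large in terms of $\deg f$. Proposition \ref{prop:smooth} now gives the assertions on $\Phi_I$.

Finally, $\Theta_I-\Phi_I$ is $p_I^{-s}$ times a polynomial in $s$, $y$ and the $1/p_{t,I}$. It is adapted by (i) and (ii).
\end{proof}

Let $\Psi$ be adapted. When all $\Re s_t$ are large,
\begin{equation}\label{eq:intexp}
\int_{J^I}\Psi(s;y)\,dy=\sum_c\int_{[0,1]^q}A(s;u)\prod_{i\le\kappa}u_i^{\ell_i(s)-\nu_i-1}\,du .
\end{equation}
We continue the right-hand side by applying \eqref{eq:Mellin} in $u_1,\ldots,u_\kappa$. Near $s=0$ the continuation equals
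\begin{equation}\label{eq:local}
\sum_c\sum_{S\subset\{1,\ldots,\kappa\}}\frac{G_{c,S}[\Psi](s)}{\prod_{i\in S}\ell_i(s)}.
\end{equation}

\subsection{Meromorphic continuation}

\begin{proof}[Proof of Theorem \ref{th:cont}]
The continuation of \eqref{eq:Mellin} becomes entire after division by $\Gamma(\lambda-\nu)$. So the first assertion follows from \eqref{eq:split} and \eqref{eq:intexp}.

The same argument with $x'=(x_1,\ldots,x_k)$ fixed at $m$ continues $Z_m$. The amplitudes are then the values $A_m$ of $E_{U\setminus I}(gR^{-s})$ at $x'=m$. By Proposition \ref{prop:smooth} and \eqref{eq:E}, each $u$-derivative of $E_{U\setminus I}(gR^{-s})$ is a bounded family of symbols in $x'$, for $s$ in a compact set. Thus \eqref{eq:Esum} gives, for $\eta>0$,
\[
\sum_{m\in\N^k}\mu_1^{m_1}\cdots\mu_k^{m_k}e^{-\eta|m|}A_m=E_{I^c}\big(e^{-\eta|x'|}gR^{-s}\big),
\]
with uniform convergence of each $u$-derivative. The functions $e^{-\eta|x'|}$ form a bounded family of symbols of order $0$, and they tend to $1$ with all derivatives on compact sets. By dominated convergence in \eqref{eq:E}, the right-hand side tends to $E_{I^c}(gR^{-s})$, again uniformly with each $u$-derivative. The same holds for the term $I=\emptyset$. Since the continuation of \eqref{eq:intexp} is locally bounded in terms of finitely many $u$-derivatives of the amplitudes, the second assertion follows.
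\end{proof}

\subsection{Special values at non-positive integers}

\begin{proof}[Proof of Theorem \ref{th:values}]
Let $F$ be a symbol in one variable of sufficiently negative order. By \eqref{eq:Emon} and integration by parts,
\[
E_\mu(x^a)F(1)+\delta_{\mu,1}\int_1^\infty x^aF\,dx=\zeta_\mu(-a)F(1)-\delta_{\mu,1}\int_1^\infty\frac{x^{a+1}}{a+1}F'\,dx .
\]
Apply this to $P^{-s}$ in each of the $n$ variables, and sum over the monomials of $f$. For large $\Re s_t$ we obtain
\[
\sum_{I\subset U}\int_{J^I}E_{I^c}(f)\,p_I^{-s}\,dy=\sum_{I\subset U}(-1)^{|I|}\int_{J^I}f_I\,\partial_I(p_I^{-s})\,dy .
\]
Hence \eqref{eq:split} remains true with $\Theta_I$ in place of $\Phi_I$.

The function $\Theta_\emptyset$ is entire, and $\Theta_\emptyset(0)=f_\emptyset=\cB(f)$. For $I\ne\emptyset$ we have $\Theta_I(0;y)=0$ for all $y$. So the amplitudes of $\Theta_I$ vanish at $s=0$, and $G_{c,S}[\Theta_I](0)=0$ for every $S$, including $S=\emptyset$. The formula follows on putting $s=\tau\theta$ in \eqref{eq:local} and expanding in $\tau$. The bound for the order follows from $|S|\le r$ and \eqref{eq:shift}.
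\end{proof}

\subsection{The flag atlas and the Cayley cone}

In the rest of this section the $p_t$ are non-degenerate.

\begin{lemm}\label{lem:flag}
The data \eqref{eq:flag} form an atlas. If $y^a$, $a\in\N_0^U$, occurs in $P_t$, then $a\in\Gamma_t$. Moreover, for this atlas and admissible $\theta$,
\begin{equation}\label{eq:toric}
Z(\tau\theta;f)=\cB(f)+\sum_c\sum_{S\ne\emptyset}\frac{G_{c,S}[\Phi_I](\tau\theta)}{\tau^{|S|}\prod_{i\in S}\ell_i(\theta)}+O(\tau).
\end{equation}
\end{lemm}

\begin{proof}
As $c$ runs through the flags for $I$, the cones spanned by $v_1,\ldots,v_q$ form a barycentric subdivision of $\R^I_{\ge0}$. This gives \eqref{eq:atlas}. A single $a\in\cA_t$ attains $h_t(v_i)$ for all $i$, so $p_{t,I}(\phi(u))\prod_i u_i^{h_t(v_i)}\asymp1$. Being a Laurent polynomial, this function is a polynomial, positive on $[0,1]^q$. Also $\ell_i\neq0$, since $\sum_th_t(v_i)>0$. So we have an atlas.

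By the proof of Proposition \ref{prop:atlas}, $R_t$ contains no negative power of $u_i$. For $I=U$ this says that $\langle a,v_i\rangle\le h_t(v_i)$ in every flag whenever $y^a$ occurs in $P_t$. Hence $\langle a,v\rangle\le h_t(v)$ for all $v\ge0$, that is, $a\in\Gamma_t$.

By \eqref{eq:split} and \eqref{eq:local}, it remains to show that $\Phi_\emptyset(0)+\sum_cG_{c,\emptyset}[\Phi_I](0)=\cB(f)$. Consider a monomial $X^a$ of $f$, and put $\beta=(a_j+1)_{j\in I}$. By \eqref{eq:Pfmon}, the flags for $I$ contribute $\prod_{j\notin I}E_{\mu_j}(x^{a_j})$ times
\[
\sum_c\frac{(-1)^q|\det(v_1,\ldots,v_q)|}{\prod_i\langle\beta,v_i\rangle}=(-1)^q\int_{\R_{\ge0}^I}e^{-\langle\beta,v\rangle}dv=\prod_{j\in I}\frac{-1}{a_j+1}.
\]
Summing over $I\subset U$ and using \eqref{eq:Emon}, we get $\cB(X^a)$.
\end{proof}

With respect to the pairing $\langle K,\eta\rangle-\langle\beta,v\rangle$ between $(\beta,K)$ and $(v,\eta)$, the dual of $\cK$ is
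\[
\cK^\vee=\{(v,\eta)\mid v\ge0,\ \eta_t\ge h_t(v)\text{ for all }t\}.
\]
Recall that mutually dual faces of $\cK$ and $\cK^\vee$ span orthogonal complements.

\begin{lemm}\label{lem:face}
Let $\cF$ be a face of $\cK$ and $B'\subset\{1,\ldots,T\}$. Suppose that $\cF$ contains a generator $(a,e_t)$ for each $t\in B'$, and that the linear span of $\cF$ contains a point $(\beta,K)$ with all $\beta_j>0$ and $K_t=0$ for $t\in B'$. Then $r-\omega\le\dim\cF-|B'|$.
\end{lemm}

\begin{proof}
We first reduce to $B'=\emptyset$. Let $t\in B'$. The coordinate function $K_t$ is non-negative and not identically zero on $\cF$. On the span of $\cF$ it is therefore a non-empty sum of linear forms which are non-negative on $\cF$ and define facets of $\cF$. One of them, say $\lambda$, satisfies $\lambda(\beta,K)\le0$. It vanishes at all generators in $\cF$ which are not of the form $(a,e_t)$, so it is positive at some $(a,e_t)\in\cF$. Adding a non-negative multiple of this generator to $(\beta,K)$, we reach the span of the facet $\cF\cap\{\lambda=0\}$. Thus the hypotheses hold for this facet and $B'\setminus\{t\}$, and we can iterate.

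Now let $B'=\emptyset$. We use only the following consequence of the hypothesis: for every $j\in U$, some generator in $\cF$ has non-zero $j$-th coordinate. Call $j$ \emph{bad} if no generator in $\cF$ has positive $j$-th coordinate. If no index is bad, the sum of the generators $(a,e_t)$ in $\cF$ shows that $\cF$ is positive, and we are done.

Suppose that $j$ is bad. Then $(-e_j,0)\in\cF$, and the other generators in $\cF$ generate a facet $\cF_0$ of $\cF$ on which the $j$-th coordinate vanishes. The image of $\cK$ modulo the span of $\cF_0$ is a pointed cone, whose extreme rays are the images of the faces having $\cF_0$ as a facet. The $j$-th coordinate takes a positive value on $\cK$, hence on one of these faces. Replace $\cF$ by that face. The dimension and the above property are preserved, and there are fewer bad indices. The lemma follows by induction.
\end{proof}

Applying the lemma to the face $\{K=0\}$, with $B'=\emptyset$, gives $\omega\ge0$. The next lemma is the key to the upper bound.

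\begin{lemm}\label{lem:vanish}
Fix a flag, an index $i\le q$ and $x\in J^{I^c}$. Every monomial in the Taylor expansion of $[u_i^{\nu_i}](gR^{-s})$ at $s=0$ involves at least $i-\omega$ different variables $s_t$.
\end{lemm}

\begin{proof}
The Taylor coefficients in $s$ are real-analytic in $u$ on the cube. So it suffices to examine the expansion at $u=0$. Let $\alpha_t\in\N_0^I$ be such that $h_t(v)=\langle\alpha_t,v\rangle$ on $\sigma_q$. Then $R_t=y^{-\alpha_t}P_t(x,y)$ with $y=\phi(u)$, and
\[
R_t^{-s_t}=R_t(x;0)^{-s_t}\sum_{K_t\ge0}\binom{-s_t}{K_t}\Big(\frac{R_t}{R_t(x;0)}-1\Big)^{K_t}.
\]
Hence $u^{-\nu}gR^{-s}$ is a sum of constant multiples of terms
\[
R(x;0)^{-s}\prod_t\binom{-s_t}{K_t}\,y^b,\qquad b=\beta-\sum_tK_t\alpha_t,
\]
with finitely many terms for each $b$. Here $\beta\in\N^I$ is the sum of $\one$, of an exponent of $f(x,\cdot)$, and of $K_t$ exponents of $P_t(x,\cdot)$ for each $t$. By Lemma \ref{lem:flag}, $\langle b,v\rangle\le(1+\deg f)|v|$ on $\sigma_q$.

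Such a term contributes to $[u_i^{\nu_i}](gR^{-s})$ only if $\langle b,v_i\rangle=0$. Then $b\perp\sigma_i$ by \eqref{eq:generic}. Extend $\beta$ to $\N^U$ by entries $1$. We have shown that $(\beta,K)$ is orthogonal to
\[
\{(v,h_1(v),\ldots,h_T(v))\mid v\in\sigma_i\}.
\]
By \eqref{eq:cones} this set is a face of $\cK^\vee$ of dimension $i$. Its dual face $\cF$ has dimension $r+T-i$, contains a generator $(a,e_t)$ for every $t$, and has $(\beta,K)$ in its span. Let $B=\{t\mid K_t>0\}$. Lemma \ref{lem:face}, with $B'$ the complement of $B$, gives $r-\omega\le r-i+|B|$. Thus $|B|\ge i-\omega$, and the term is divisible by $\prod_{t\in B}s_t$.
\end{proof}

\subsection{The order of the pole}

\begin{proof}[Proof of Theorem \ref{th:order}]
(i) Derivatives commute with $E_{I^c}$. So Lemma \ref{lem:vanish}, applied with $i=\max S$, shows that
\begin{equation}\label{eq:Gvanish}
G_{c,S}[\Phi_I]\text{ vanishes at $s=0$ to order at least }\max S-\omega .
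\end{equation}
Since $\max S\ge|S|$, the assertion follows from \eqref{eq:toric}.

(ii) First let $k=0$. We may take $\cA_t=\Gamma_t\cap\N_0^U$. Consider the polynomials $P_t=\sum_{a\in\cA_t}\lambda_{t,a}y^a$ with $\lambda_{t,a}\in[1,2]$. They have a common flag atlas, and Proposition \ref{prop:smooth} applies with the $\lambda_{t,a}$ among the parameters. So differentiation in $\lambda$ commutes with the continuation, and with taking Laurent coefficients in $\tau$. Suppose that the pole of $Z(-N+\tau\theta)$ has order less than $\omega$ for all $\lambda$. Then the same holds for all its $\lambda$-derivatives.

Take a positive face $\cF$ of dimension $r-\omega$. Let $(\beta,K)$ be the sum of the generators $(a,e_t)$ in $\cF$, and let $B=\{t\mid K_t>0\}$. Then $\beta\in\N^U$. Each $\cA_t$ is stable under lowering a positive coordinate by $1$. So $\beta-\one$ is also a sum in which $K_t$ terms come from $\cA_t$, for each $t$. Differentiate with respect to the corresponding coefficients, and $N_t$ more times with respect to each $\lambda_{t,0}$. The result is
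\[
\pm\prod_t(s_t)_{N_t+K_t}\cdot Z(s+N+K;y^{\beta-\one}),
\]
where $(s)_m=s(s+1)\cdots(s+m-1)$. On the line $s=-N+\tau\theta$ the product has a zero of order exactly $|B|$ at $\tau=0$. Hence
\begin{equation}\label{eq:contra}
Z(K+\tau\theta;y^{\beta-\one})=O(\tau^{1-\omega-|B|})\qquad(\tau\to0).
\end{equation}

On the other hand, put $\psi(v)=\sum_tK_th_t(v)-\langle\beta,v\rangle\ge0$. The face of $\cK^\vee$ dual to $\cF$ has dimension $T+\omega$. On it we have $\eta_t=h_t(v)=\langle a,v\rangle$ for each generator $(a,e_t)\in\cF$. So its projection $\sigma$ to the $v$-space has dimension at least $\omega+|B|$, and $\psi=0$ on $\sigma$.

The summand of the series in \eqref{eq:contra} is positive for $\tau>0$, and it changes by a bounded factor on unit cubes. Substituting $y_j=e^{v_j}$, we see that the series is comparable, uniformly for bounded $\tau>0$, to
\[
\int_{\R_{\ge0}^U}\exp\Big(-\psi(v)-\tau\sum_t\theta_th_t(v)\Big)dv .
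\]
This is finite, so the series represents the continuation for $\Re\tau>0$. The function $\psi$ is bounded on $\sigma+[0,1]^U$, so the integral is $\gg\tau^{-\dim\sigma}\geq\tau^{-\omega-|B|}$ for $0<\tau\le1$. This contradicts \eqref{eq:contra}. In view of (i), the order is exactly $\omega$ for some $\lambda$.

For $k\ge1$, take the polynomials in $y\in J^U$ just found, and multiply the first by $\prod_{j\le k}(X_j+\xi)$ with $\xi>0$. This multiplies $Z(s)$ by the entire function $\prod_{j\le k}E_{\mu_j}((x+\xi)^{-s_1})$. Its value at $s_1=-N_1$ is a polynomial in $\xi$ with leading coefficient $\prod_{j\le k}\mu_j/(1-\mu_j)$, so it is non-zero for a suitable $\xi$.

(iii) The polynomial $p_t$ is of power-sum type if and only if all vertices of $\Gamma_t$ lie on the coordinate axes. Suppose that this holds for every $t$, and take for $\cA_t$ the set of vertices. A positive face then contains, for each $j\in U$, a generator $(de_j,e_t)$ with $d>0$. These $r$ vectors are linearly independent, so $\omega=0$.

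Conversely, let $a$ be a vertex of $\Gamma_t$ whose support $V$ has at least two elements. Choose $v$ with positive entries such that $a$ is the only point of $\cA_t$ attaining $h_t(v)$. This remains true when we replace $v_j$ by $0$ for $j\notin V$. Take $\eta_t=h_t(v)$, and $\eta_{t'}>h_{t'}(v)$ for $t'\ne t$. Then $(v,\eta)$ cuts out the face of $\cK$ generated by $(a,e_t)$ and the $(-e_j,0)$, $j\notin V$. It has dimension $r-|V|+1$, and Lemma \ref{lem:face} applies to it with $B'=\emptyset$. Hence $\omega\ge|V|-1\geq1$.
\end{proof}

\subsection{Polynomials of power-sum type}

\begin{proof}[Proof of Theorem \ref{th:power}]
Here $\omega=0$. By \eqref{eq:Gvanish}, a term of \eqref{eq:toric} tends to $0$ unless $S=\{1,\ldots,i\}$ for some $i$. For this $S$, Lemma \ref{lem:vanish} shows that $[u_1^{\nu_1}\cdots u_i^{\nu_i}](gR^{-s})$ has no term of degree less than $i$ in $s$, and that its terms of degree $i$ are square-free. These terms do not change if we multiply by $\prod_t(R_t^0)^{s_t}$, which is independent of $u_1,\ldots,u_i$ and equals $1$ at $s=0$. So the part of degree $i$ is
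\[
\sum_{|B|=i}W_{c,B}\prod_{t\in B}(-s_t).
\]
Applying $E_{I^c}$ and the finite parts, we obtain the formula.

Suppose that $W_{c,B}\ne0$ and $t\in B$. Then $R_t\ne R_t^0$, so $h_t(v_l)>0$ for some $l\le i$. By Lemma \ref{lem:flag}, the exponents $a\in\N_0^U$ of $P_t$ lie in the simplex with vertices $0$ and $d_{tj}e_j$ $(j\in U)$. Those which contribute to $R_t^0$ satisfy $\langle a,v_l\rangle=h_t(v_l)>0$. Since $v_l$ is supported in $I$, they lie in the face spanned by the $d_{tj}e_j$ with $j\in I$. Thus $R_t^0$ does not contain the variables $x_j$, $j\in U\setminus I$. These variables occur polynomially in $W_{c,B}$, and the last assertion follows from \eqref{eq:Emon} and \eqref{eq:EdC}.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Two factors containing the untwisted variable}

Let $n=2$, $k=1$, $\mu_1=\mu$, and
\[
P_1=X_1^2X_2^2-X_2+1,\qquad P_2=X_1+X_2 .
\]
Since $P_1\ge\frac34x_1^2x_2^2$ on $J^2$, Assumption \ref{assu} holds. This example is outside the scope of \cite{EMR}, because both factors contain $X_2$ and one coefficient is negative. Theorem \ref{th:one} gives
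\[
\lim_{\tau\to0}Z(\tau\theta)=-\frac{\zeta_\mu(0)}2+\frac{\theta_1\zeta_\mu(2)-\theta_2\zeta_\mu(-1)}{2\theta_1+\theta_2}.
\]
For $\mu=-1$ this is $\frac14+\frac{3\theta_2-\pi^2\theta_1}{12(2\theta_1+\theta_2)}$. So the origin is a point of indeterminacy. For algebraic $\theta$, the limit value is transcendental unless $\theta_1=0$.

\subsection{Two untwisted variables}

Let $n=3$, $k=T=1$, $\mu_1=\mu$ and $P_1=1+X_2^2+X_1X_3^2$. The rays of $\Sigma$ are spanned by $(1,0)$, $(1,1)$ and $(0,1)$. For $f=1$, all exponents $b$ in the proof of Lemma \ref{lem:vanish} have odd entries. So only the two flags beginning with $v_1=(1,1)$ contribute to Theorem \ref{th:power}, and for them $\ell_1(s)=2s$. After the substitution $\xi=u_2^{|\det(v_1,v_2)|}$ we get
\[
Z(0)=\frac{\zeta_\mu(0)}4-\frac12\int_0^1E_\mu\Big(\frac1{1+x\xi^2}+\frac1{x+\xi^2}\Big)d\xi=\frac{\zeta_\mu(0)-\pi\,\zeta_\mu(1/2)}4 .
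\]
In the last step we exchanged $E_\mu$ with the integral, which then equals $\pi/(2\sqrt x)$.

\subsection{A pole of the largest order}\label{ex:pole}

Let $T=1$ and $P_1=X_1\cdots X_k(1+X_{k+1}\cdots X_n)$, so that $\omega=r-1$. The binomial expansion gives
\[
Z(s)=\big(\zeta(s)^r-s\,\zeta(s+1)^r+H(s)\big)\prod_{j\le k}\zeta_{\mu_j}(s),
\]
where $H$ is holomorphic for $\Re s>-1$. Since $\zeta_{\mu_j}(0)=\mu_j/(1-\mu_j)\ne0$, there is a pole of order $n-k-1$ at $s=0$ whenever $k\le n-2$. Thus the regularity at non-positive integer points, proved in \cite{EMR} for $k=n-1$, fails for every smaller $k$, even for a single polynomial with positive coefficients.

\end{document}
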